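# A short proof of the McDuff–Slimowitz theorem on length minimizing Hamiltonian paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** On any closed symplectic manifold, an autonomous Hamiltonian flow with no nonconstant contractible orbit of period less than 1 minimizes Hofer length in its homotopy class up to time 1. We deduce this from the existence of holomorphic spheres in $M\times S^2$, the same fact that underlies Gromov's nonsqueezing theorem. The deduction is elementary. It uses no Floer equation, no spectral invariants and no equivariant transversality.

## 1. Introduction

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. A Hamiltonian $K_t$, $0\le t\le 1$, generates a path $\phi^K_t$ by the convention $\omega(X_{K_t},\cdot)=dK_t$. The Hofer length of this path is
$$L(K)=\int_0^1(\max K_t-\min K_t)\,dt .$$
We call $K$ *normalized* if $\int_M K_t\,\omega^n=0$ for all $t$. Normalizing changes neither the path nor its length.

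A *fast orbit* of a vector field $X$ is a nonconstant contractible loop $\gamma$, defined on $\mathbb R/\ell\mathbb Z$ for some $0<\ell<1$, with $\dot\gamma=X(\gamma)$. A fast orbit of a function is one of its Hamiltonian vector field.

**Theorem A.** *Suppose that $H\colon M\to\mathbb R$ has no fast orbit. Let $K$ generate a path in $\mathrm{Ham}(M,\omega)$ that is homotopic with fixed endpoints to $(\phi^H_t)_{0\le t\le1}$. Then $L(K)\ge L(H)$. More precisely, if $H$ and $K$ are normalized, then*
$$\int_0^1\max K_t\,dt\ \ge\ \max H,\qquad \int_0^1\min K_t\,dt\ \le\ \min H .$$

This contains the main theorem of McDuff and Slimowitz [MS, Theorem 1.4], which also assumes that the linearized flows at the critical points have no fast orbits. Without that assumption, the statement is their Conjecture 1.2.

### Previous proofs

Hofer [Ho] proved the result in $\mathbb R^{2n}$. Lalonde and McDuff [LM] proved it for surfaces and weakly exact manifolds.

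For general $M$, McDuff and Slimowitz start from holomorphic spheres in $M\times S^2$. Following Hofer and Viterbo [HV], they deform these spheres into solutions of a Floer equation. The main difficulty is to exclude breaking of Floer trajectories. This requires the $S^1$-equivariant virtual cycles of Liu and Tian [LT].

Other Floer-theoretic proofs, with varying hypotheses on $H$, are due to Entov [En] in the strongly semipositive case, to Kerman and Lalonde [KL] in the aspherical case, and to Oh [Oh1, Oh2] for all closed manifolds. Approximation arguments of Schlenk [Sc] and Usher [Us] dispose of the conditions at critical points.

The shortest general proof that I know uses spectral invariants [Oh2, Us]. It needs filtered Floer theory on an arbitrary closed symplectic manifold. Its key computation again uses virtual perturbations that respect the $S^1$-symmetry of the autonomous Floer equation.

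### What is new

The contribution of this paper is the proof, not the statement of Theorem A. It has two parts.

1. **A sharp area estimate (Proposition 2).** On a surface, the area between two levels of a Hamiltonian is the integral of the period. For a function $F$ without fast orbits, in any dimension, we choose $J$ so that every $J$-holomorphic sphere has area at least almost the length of the interval of $F$-values that it crosses. This replaces all of the Floer theory. Critical points play no role, by Sard's theorem.

2. **An area count in a genuine product $M\times S^2$ (§§3–4).** This replaces the quasicylinders, capacities and deformations of symplectic forms in [LM, MS].

Our choice of $J$ is a form of the adiabatic neck stretching of Fish and Hofer [FH]; see also Prasad [Pr]. Fish and Hofer combine it with their theory of feral curves to find periodic orbits on almost every energy level. Here the identity (2) below gives the sharp constant directly, and no limit of holomorphic curves is taken. The regions above and below the graph of a Hamiltonian, the map $\Psi_1$ of §3 and the function $\rho-H$ of §4 come from [LM]. Lemma 3 is a variant of the suspension construction in [Po].

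### The one quoted result

**Theorem G.** *Let $(S,\sigma)$ be a 2-sphere with an area form. Let $J$ be any almost complex structure on $V=M\times S$ compatible with $\omega\oplus\sigma$, and let $p\in V$. Then there are $J$-holomorphic maps $u_1,\dots,u_m\colon\mathbb{CP}^1\to V$ whose classes add up to $A=[\mathrm{pt}\times S]$, and the union of whose images is connected and contains $p$.*

When $\omega$ vanishes on $\pi_2(M)$, this is due to Gromov [Gr]. In general it expresses the nonvanishing of the ordinary genus zero Gromov–Witten invariant $GW_A(\mathrm{pt})$. This invariant is defined for all closed symplectic manifolds and is independent of $J$ and $p$. It vanishes if no stable map of class $A$ passes through $p$ [FO, LiT, Pa].

Its value is computed with a product $J$. The stable maps of class $A$ are then exactly the spheres $\{x\}\times S$, since their projections to $M$ have zero area. They are regular, because the linearized operator is the standard $\bar\partial$ on $\mathcal O^{n}\oplus\mathcal O(2)$. Exactly one passes through each point, so the invariant is $1$.

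Theorem G involves no Hamiltonian, and it is also the starting point of [MS, §3.1]. We use no other result about moduli spaces.

## 2. The area needed to cross the levels of a Hamiltonian

**Lemma 1.** *Let $X$ be a vector field with no fast orbit on a closed Riemannian manifold $V$. Let $Z\subset V$ be a compact set on which $X\neq0$, and let $0<\tau<1$. Then there is $\delta>0$ with the following property. If $0<\ell\le\tau$ and $\gamma\colon\mathbb R/\ell\mathbb Z\to Z$ is a smooth loop, contractible in $V$, with*
$$\dot\gamma=X(\gamma)+\eta,\qquad \eta\perp X(\gamma),$$
*then $\int_0^\ell|\eta|^2\,ds\ge\delta$.*

*Proof.* Otherwise there are such loops $\gamma_\nu$ with $E_\nu=\int_0^{\ell_\nu}|\eta_\nu|^2\,ds\to0$. After passing to a subsequence, $\ell_\nu\to\ell\in[0,\tau]$ and $\gamma_\nu(0)\to z\in Z$.

Suppose first that $\ell>0$. Embed $V$ in a Euclidean space and regard the $\gamma_\nu$ as periodic maps on $\mathbb R$. Their derivatives are bounded in $L^2$ on each bounded interval. By Arzelà–Ascoli, a subsequence converges locally uniformly to an $\ell$-periodic map $\gamma\colon\mathbb R\to Z$. Passing to the limit in
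$$\gamma_\nu(s)=\gamma_\nu(0)+\int_0^s\big(X(\gamma_\nu)+\eta_\nu\big)$$
shows that $\gamma$ is an orbit of $X$. It is nonconstant because $X\ne0$ on $Z$. It is contractible because it is a uniform limit of contractible loops. So it is a fast orbit, a contradiction.

Now suppose that $\ell=0$. By Cauchy–Schwarz, the length $r_\nu$ of $\gamma_\nu$ satisfies
$$r_\nu^2\le \ell_\nu\big(\ell_\nu\max|X|^2+E_\nu\big)=o(\ell_\nu).$$
In particular the loops shrink to $z$. The 1-form $\lambda=\langle X,\cdot\rangle/|X|^2$ is smooth near $z$, and $\lambda(\dot\gamma_\nu)=1$. In a chart about $z$, let $\lambda_\nu$ be the form with constant coefficients that agrees with $\lambda$ at $\gamma_\nu(0)$. Then $\lambda_\nu$ is exact, and $|\lambda-\lambda_\nu|=O(r_\nu)$ along $\gamma_\nu$. Hence
$$\ell_\nu=\int_{\gamma_\nu}\lambda=\int_{\gamma_\nu}(\lambda-\lambda_\nu)=O(r_\nu^2)=o(\ell_\nu),$$
again a contradiction. ∎

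We write $|I|$ for the Lebesgue measure of a set $I\subset\mathbb R$.

**Proposition 2.** *Let $F$ be a smooth function with no fast orbit on a closed symplectic manifold $(V,\Omega)$. Let $I$ be a compact set of regular values of $F$, put $Z=F^{-1}(I)$, and let $0<\tau<1$. Then there is a compatible almost complex structure $J_F$ on a neighbourhood of $Z$ with the following property. If $J$ is a compatible almost complex structure on $V$ that equals $J_F$ on $Z$, then every $J$-holomorphic map $u\colon\mathbb{CP}^1\to V$ satisfies*
$$\int_{u^{-1}(Z)}u^*\Omega\ \ge\ \tau\,\big|I\cap F(u(\mathbb{CP}^1))\big| .$$

*Proof.* Fix a compatible $J_0$ on $V$, and use the metric $\Omega(\cdot,J_0\cdot)$ throughout. Put $X=X_F$ and take $\delta$ from Lemma 1.

On the open set $\{X\neq0\}$, let $Y=J_0X/|X|^2$, and let $\xi$ be the orthogonal complement of $\mathrm{span}(X,Y)$. Then $\xi$ is $J_0$-invariant and $\Omega$-orthogonal to $X$ and $Y$. Moreover
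$$dF(Y)=\Omega(X,Y)=1,\qquad \ker dF=\mathbb RX\oplus\xi .$$
Define a compatible almost complex structure by
$$J_FX=\delta Y,\qquad J_FY=-\delta^{-1}X,\qquad J_F|_\xi=J_0|_\xi .$$
For a vector $v=\theta X+\eta$ with $\theta\in\mathbb R$ and $\eta\in\xi$, we get
$$dF(J_Fv)=\delta\theta,\qquad \Omega(v,J_Fv)=\delta\theta^2+|\eta|^2. \tag{1}$$

Let $u$ be as in the statement, put $f=F\circ u$, and let $j$ be the complex structure of $\mathbb{CP}^1$. Let $I'\subset I$ be the set of regular values of $f$ in $I$ that $f$ attains. By Sard's theorem, $|I'|=|I\cap f(\mathbb{CP}^1)|$.

Take $c\in I'$ and a component $\Gamma$ of $f^{-1}(c)$; it is a circle. If $e\neq0$ is tangent to $\Gamma$, then $du(e)\in\ker dF$, so $du(e)=\theta X+\eta$ with $\eta\in\xi$. Since $u$ is holomorphic, (1) gives $df(je)=\delta\theta$. This is nonzero, because $df\ne0$ and $df(e)=0$.

There is therefore a unique smooth vector field $e$ tangent to $\Gamma$ with $\theta\equiv1$. Its flow parametrizes $\Gamma$ by $s\in\mathbb R/\ell\mathbb Z$ for some $\ell>0$. The loop $\gamma=u|_\Gamma$ lies in $Z$ and satisfies $\dot\gamma=X+\eta$ with $\eta\perp X$. It is contractible in $V$, since it factors through a sphere. By (1),
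$$T(\Gamma):=\int_0^\ell\frac{u^*\Omega(e,je)}{df(je)}\,ds\ =\ \ell+\frac1\delta\int_0^\ell|\eta|^2\,ds. \tag{2}$$
Either $\ell>\tau$, or the last term is at least $1$ by Lemma 1. In both cases $T(\Gamma)>\tau$.

Where $df\neq0$, we can write $u^*\Omega=\beta\wedge df$ for a 1-form $\beta$. Evaluating on $(e,je)$ shows that $\int_\Gamma\beta=T(\Gamma)$. Since $u^*\Omega\ge0$, the coarea formula gives
$$\int_{u^{-1}(Z)}u^*\Omega\ \ge\ \int_{f^{-1}(I')}\beta\wedge df\ =\ \int_{I'}\ \sum_{\Gamma\subset f^{-1}(c)}T(\Gamma)\,dc\ \ge\ \tau|I'|. \qquad ∎$$

## 3. Moving one graph to the other

Let $S^1=\mathbb R/\mathbb Z$. Give $W=M\times\mathbb R\times S^1$ the coordinates $(x,\rho,t)$ and the symplectic form $\omega+d\rho\wedge dt$.

**Lemma 3.** *Let $H$ be autonomous and let $K$ be 1-periodic in time. Suppose that both are normalized, and that their paths for $0\le t\le1$ are homotopic with fixed endpoints. Then some compactly supported symplectomorphism $\Psi$ of $W$ maps $\{\rho>K_t(x)\}$ onto $\{\rho>H(x)\}$.*

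*Proof.* The maps $\psi_t=\phi^H_t\circ(\phi^K_t)^{-1}$, $t\in S^1$, form a smooth contractible loop. It is generated by the normalized Hamiltonian $H-K_t\circ\psi_t^{-1}$. Choose a smooth family of Hamiltonian loops $\psi_{s,t}$, $0\le s\le1$, with
$$\psi_{0,t}=\psi_{s,0}=\mathrm{id},\qquad \psi_{1,t}=\psi_t.$$
Let $G_{s,t}$ be the normalized Hamiltonian of $t\mapsto\psi_{s,t}$, and put $g_s(x,t)=G_{s,t}(\psi_{s,t}(x))$. Define diffeomorphisms of $W$ by
$$\Psi_s(x,\rho,t)=\big(\psi_{s,t}(x),\ \rho+g_s(x,t),\ t\big).$$
They are symplectic, because
$$\Psi_s^*\omega=\omega+dt\wedge dg_s,\qquad \Psi_s^*(d\rho\wedge dt)=d\rho\wedge dt+dg_s\wedge dt .$$
We have $\Psi_0=\mathrm{id}$. Since $g_1(x,t)=H(\psi_t(x))-K_t(x)$, the map $\Psi_1$ takes the graph $\{\rho=K_t(x)\}$ onto the graph $\{\rho=H(x)\}$.

We claim that the isotopy $\Psi_s$ is Hamiltonian. Its velocity field is independent of $\rho$ and has no $\partial_t$-component. Contracting it with the symplectic form therefore gives a closed 1-form $\alpha_s$ on $M\times S^1$. This form restricts to zero on $M\times\{0\}$, because $\psi_{s,0}=\mathrm{id}$.

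Furthermore, $\alpha_s(\partial_t)=(\partial_sg_s)(\psi_{s,t}^{-1}(x),t)$ has mean zero over $M$ for each $t$, because every $g_s(\cdot,t)$ does. So the period of $\alpha_s$ over $\{x\}\times S^1$, which is independent of $x$, is zero. Thus all periods vanish, and $\alpha_s=dP_s$ for a smooth family of functions $P_s$.

Multiply $P_s$ by a compactly supported function on $W$ that equals $1$ near the compact set swept out by the graph of $K$. Let $\Psi$ be the time-one map of the resulting Hamiltonian. It takes the graph of $K$ onto the graph of $H$ and is the identity for large $\rho$. Hence it takes the region above the first graph onto the region above the second. ∎

## 4. Proof of Theorem A

Normalize $H$ and $K$. It suffices to prove the inequality for maxima. Indeed, the inverse paths are generated by $-H$ and $-K_t\circ\phi_t^K$, and applying that inequality to them gives the one for minima.

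Reparametrize time monotonically so that $K_t=0$ for $t$ near $0$ and $1$, and extend $K$ periodically. This changes neither the homotopy class nor $\int_0^1\max K_t\,dt$. Let $k\colon S^1\to\mathbb R$ be any smooth function with $k(t)>\max K_t$. Such functions approximate $\max K_t$ uniformly, so it is enough to show that
$$\int_0^1k\,dt\ \ge\ \max H. \tag{3}$$

**Step 1: the product and the function $F$.** Take $\Psi$ from Lemma 3 and put $a=\min H\le0$. Choose $b$ larger than $\max k$ and $\max H$, and so large that $\Psi$ is the identity on $\{\rho\ge b-1\}$.

Collapse the two boundary circles of $[a,b]\times S^1$ to points $z_a$ and $z_b$. The result is the standard sphere $S$ in cylindrical coordinates $(\rho,t)$, with area form $\sigma=d\rho\wedge dt$ and total area $b-a$. The height $\rho$ is smooth on $S$. It generates a rotation under which every point except the poles has minimal period $1$. Set
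$$V=M\times S,\qquad \Omega=\omega\oplus\sigma,\qquad F=\rho-H .$$

The function $F$ has no fast orbit. Such an orbit would have to lie over a pole, and its projection to $M$ would then be a fast orbit of $-H$.

We have $F\le0$ on $M\times\{z_a\}$ and $F>0$ on $M\times\{z_b\}$. Let $x_0$ be a maximum point of $H$ and put $p=(x_0,z_a)$, so that $F(p)=a-\max H$.

**Step 2: a cylinder in $\{F>0\}$.** Since $k(t)>\max K_t\ge0\ge a$, the set $D=\{\rho\ge k(t)\}\subset S$ is a closed disc around $z_b$. Its area is $b-\int_0^1k\,dt$.

The map $\Psi$ sends $\{k(t)\le\rho<b\}$ into $\{H(x)<\rho<b\}$ and is the identity near $\rho=b$. It therefore extends over $M\times\{z_b\}$ to a symplectic embedding
$$\iota\colon M\times D\longrightarrow\{F>0\}\subset V .$$

**Step 3: the choice of $J$.** Fix $0<\tau<1$ and a compact set $I\subset(F(p),0)$ of regular values of $F$. The compact sets $Z=F^{-1}(I)$ and $\iota(M\times D)$ are disjoint.

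Compatible almost complex structures are the sections of a bundle with contractible fibres. So there is a compatible $J$ on $V$ such that

* $J$ equals the structure $J_F$ of Proposition 2 on $Z$, and
* $\iota^*J$ is a product structure on $M\times D$.

Apply Theorem G to $J$ and $p$ to get spheres $u_1,\dots,u_m$. Their total area is $b-a$. The degrees of their projections to $S$ add up to $1$, so one of them, say $u_1$, projects onto $S$. In particular, $u_1$ meets both $M\times\{z_a\}$ and $M\times\{z_b\}$.

**Step 4: the area in the cylinder.** Let $D^\circ$ be the interior of $D$. The open set $u_1^{-1}(\iota(M\times D^\circ))$ is nonempty because $u_1$ meets $M\times\{z_b\}$. It is not all of $\mathbb{CP}^1$ because $u_1$ meets $M\times\{z_a\}$. Let $\Sigma$ be one of its components; then $\Sigma$ is not compact.

The map
$$w=\mathrm{pr}_D\circ\iota^{-1}\circ u_1\colon\Sigma\to D^\circ$$
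is holomorphic and proper. As $\Sigma$ is not compact, $w$ is nonconstant. Its image is therefore open and closed, so $w$ is onto. The $M$-component of $\iota^{-1}\circ u_1$ is also holomorphic, so it contributes nonnegative area. Hence
$$\int_\Sigma u_1^*\Omega\ \ge\ \int_\Sigma w^*\sigma\ \ge\ b-\int_0^1k\,dt. \tag{4}$$

**Step 5: the area in $Z$.** The union of the images of the $u_i$ is connected, contains $p$, and meets $\{F>0\}$. So the sets $F(u_i(\mathbb{CP}^1))$ cover $I$. Proposition 2 gives
$$\sum_i\int_{u_i^{-1}(Z)}u_i^*\Omega\ \ge\ \tau|I|. \tag{5}$$

**Conclusion.** The areas in (4) and (5) lie in disjoint parts of $V$, and $u_i^*\Omega\ge0$ everywhere. Therefore
$$b-a\ \ge\ \Big(b-\int_0^1k\,dt\Big)+\tau|I|,\qquad\text{that is,}\qquad \int_0^1k\,dt\ \ge\ a+\tau|I| .$$
By Sard's theorem, $|I|$ can be taken arbitrarily close to $-F(p)=\max H-a$. Also $\tau$ can be taken arbitrarily close to $1$. This proves (3), and with it Theorem A. ∎

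**Remark.** The same argument gives the upper bound in [MS, Proposition 1.6] for the Hofer–Zehnder capacity of $M\times D$, with no condition on linearized flows. Let $D$ be a disc, and let $F$ be a function on $M\times D$ that has no fast orbit and equals its maximum near the boundary. Collapse $\partial D$ to a point, and apply Proposition 2 and Theorem G with $p$ a minimum point of $F$. As in Step 5, we obtain $\max F-\min F\le\operatorname{area}D$.
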